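\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Avoiding equations in dense generalised Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prendiville asked whether a Sidon subset of $[N]$ avoiding a translation-invariant equation in five or more variables must fall short of the maximal size by a power of $\log N$. We show that this is false if each difference may be repeated $\log N$ times: for convex equations the optimal saving is then $\exp((\log\log N)^{\Theta(1)})$. For the corresponding generalisation of $B_h$ sets with $h\geq 3$, there is no saving beyond a constant. For equations of large genus we obtain positive results, and these apply to genuine Sidon and $B_h$ sets.
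\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $r_S(n)$ for the number of ways of expressing $n$ as a difference of two elements of $S\subset\Z$, and call $S$ \emph{$g$-thin} if $r_S(n)\leq g$ for all $n\neq0$. The $1$-thin sets are the Sidon sets. Counting differences shows that a $g$-thin subset of $[N]$ has $O((gN)^{1/2})$ elements. We study how much smaller such a set must be if it avoids an equation
\begin{equation}\label{eq}
a_1x_1+\dots+a_sx_s=0,\qquad a_i\in\Z\setminus\{0\},\quad a_1+\dots+a_s=0.
\end{equation}
Let $F(N,g)$ be the largest size of a $g$-thin subset of $[N]$ containing no solution to \eqref{eq} in distinct variables. We call a set \emph{solution-free} if it has the stronger property that all of its solutions are constant. The equation is \emph{convex} if exactly one coefficient is negative, the standard example being $x_1+x_2+x_3+x_4=4x_5$.

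Conlon, Fox, Sudakov and Zhao \cite{CFSZ} proved that $F(N,1)=o(N^{1/2})$ when $s=5$. For every $s\geq5$, Prendiville \cite{Pre} saved a power of $\log\log N$ by Fourier-analytic transference. A counting theorem of Ko\'sciuszko \cite{Kos} improves the saving to $\exp(c(\log\log N)^{1/7})$, and Jing, Pohoata and Xu \cite{JPX} extended this to $K_{k,t}$-free sets. The lower bound for convex equations comes from intersecting a Sidon set with a translate of Behrend's set \cite{CFSZ}, which loses a factor $\exp(O(\sqrt{\log N}))$. The two bounds are a whole logarithm apart, and Prendiville asked for an upper bound saving a power of $\log N$.

The transference argument does not notice the value of $g$. Our main result is that, once $g\geq\log N$, its doubly logarithmic bound has the correct shape.

\begin{theorem}\label{main}
Suppose that \eqref{eq} is convex and $s\geq5$. There are $c,C>0$ such that, for all large $N$ and all $\log N\leq g\leq N^{1/2}$,
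\[
\exp\big(-C(\log\log N)^{1/2}\big)\leq \frac{F(N,g)}{(gN)^{1/2}}\leq \exp\big(-c(\log\log N)^{1/7}\big).
\]
The lower bound is attained by solution-free sets. The upper bound holds for all $g\geq1$, and does not require convexity.
\end{theorem}

The new part is the lower bound. To our knowledge, nothing of better shape than Behrend's $\exp(-C\sqrt{\log N})$ was previously available.

\begin{corollary}\label{sqrtN}
If \eqref{eq} is convex and $N$ is large, there is a solution-free set $S\subset[N]$ with $|S|\geq N^{1/2}$ and $r_S(n)\leq 7\log N/\log\log N$ for all $n\neq 0$.
\end{corollary}

Next consider longer sums. A set is $B_h[g]$ if every integer has at most $g$ unordered representations as a sum of $h$ of its elements, and is $B_h$ if $g=1$. A $B_h[g]$ subset of $[N]$ has size $O((gN)^{1/h})$. Tung \cite{Tung} asks whether, for $h\geq3$, a $B_h$ set with no solution in distinct variables to an equation \eqref{eq} with $s>2h$ must have size $o(N^{1/h})$. For $g\geq\log N$ even this qualitative statement fails. Below, $E_h(S)$ counts the solutions in $S$ to $x_1+\dots+x_h=y_1+\dots+y_h$.

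\begin{theorem}\label{nosaving}
Suppose that \eqref{eq} is convex.
\begin{enumerate}[(i)]
\item If $h\geq3$, $N$ is large and $\log N\leq g\leq N^{1/h}$, then there is a solution-free $B_h[g]$ set $S\subset[N]$ with $|S|\gg (gN)^{1/h}$.
\item If $0<\eta\leq1$ and $N\geq N_0(\eta)$, then there is a solution-free set $S\subset[N]$ with $|S|\gg(\eta N)^{1/2}$ and $E_2(S)\leq(2+\eta)|S|^2$.
\end{enumerate}
\end{theorem}

The theorems of \cite{CFSZ,Pre} apply to sets with $E_2(S)\leq(2+o(1))|S|^2$. By (ii), this $o(1)$ cannot be replaced by any positive constant.

The \emph{genus} of \eqref{eq}, introduced by Ruzsa \cite{Ruz}, is the largest number of parts in a partition of $[s]$ into sets on each of which the $a_i$ sum to zero. Convex equations have genus one. When the genus is larger, the conclusions above are reversed.

\begin{theorem}\label{genus}
Let $h\geq2$, and suppose that \eqref{eq} has $s\geq2h+1$ variables and genus at least $h$.
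\begin{enumerate}[(i)]
\item If $K\geq1$ and $N\geq N_0(K)$, then every non-empty $S\subset[N]$ with $E_h(S)\leq K|S|^{2h}/N$ contains a solution in distinct variables.
\item There is $c>0$ such that $F(N,g)\ll (gN)^{1/2}(\log N)^{-c}$ for all $g\geq1$ and $N\geq3$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Bh}
Under the hypotheses of Theorem \ref{genus}, a $B_h$ subset of $[N]$ with no solution in distinct variables has size $o(N^{1/h})$.
\end{corollary}

\begin{corollary}\label{cfszeq}
Let $N\geq3$. If the only solutions in $S\subset[N]$ to $x_1+x_2+2x_3=x_4+3x_5$ have the form $(x,y,y,x,y)$ or $(y,x,y,x,y)$, then $|S|\ll N^{1/2}(\log N)^{-c}$ for an absolute constant $c>0$.
\end{corollary}

Thus Prendiville's question has a positive answer in genus at least two, and Tung's in genus at least $h$. Tung \cite{Tung} had treated equations with $s\geq 3h$ whose coefficients split into groups of $h$ equal values, and all of these have genus at least $h$. The bound $o(N^{1/2})$ in Corollary \ref{cfszeq} is from \cite{CFSZ}.

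We stress that we do not settle either question for a convex equation when $g=1$. Our sets are obtained by random sampling, which loses a power of $N$ when $g$ is bounded. Theorems \ref{main} and \ref{nosaving} show that neither question can be answered positively by an argument that is uniform in $g$, as transference is.

Our construction applies Behrend's example \cite{Beh} repeatedly, each time confining all solutions to smaller cells and randomising each cell independently. This scheme is due to Shmerkin \cite{Shm}, who used random translates of Behrend sets to build Salem sets without three-term progressions, following \L aba and Pramanik \cite{LP}. The Fourier bound behind Theorem \ref{nosaving} is a finite analogue of his result. Theorem \ref{main} needs more, namely control of \emph{every} non-zero difference, and in a Cantor set the small differences are far too popular. We therefore give each cell its own random \emph{dilation}, so that no difference is small in many cells. Once there are $(\log N)^2$ cells, concentration of measure beats a union bound over all differences, and further refinement is essentially free. We pay only for the stages before this point, and Behrend's loss at scale $(\log N)^{O(1)}$ is $\exp(O(\sqrt{\log\log N}))$.

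The upper bound in Theorem \ref{main} is Prendiville's argument, which rests on an idea of Helfgott and de Roton \cite{HdR}. Theorem \ref{genus}(ii) combines that argument with a counting result of Gir\~ao, Hurley, Illingworth and Michel \cite{GHIM}. Theorem \ref{genus}(i) needs a different proof, since bounded energy does not supply a dense model. There we use a pigeonhole argument in the style of arithmetic regularity \cite{Green}, and then perturb a trivial solution.

\subsection*{Paper organisation}
In \S\ref{avoid} we derive the lower bounds from three lemmas, which are proved in \S\S\ref{dense}--\ref{sample}. The upper bounds are in \S\S\ref{upper}--\ref{large}, and the corollaries in \S\ref{cors}.

\subsection*{Notation}
\subsubsection*{Standard conventions}
We put $[N]=\{1,\dots,N\}$ and $\Z_p=\Z/p\Z$, with $p$ prime. Averages over $\Z_p$ are written $\E_x$, while $\bP$ and $\bE$ refer to other random choices. For functions on $\Z_p$,
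\[
\hat f(\xi)=\E_xf(x)e^{2\pi i\xi x/p},\qquad f_1*f_2(x)=\E_yf_1(y)f_2(x-y).
\]
Norms of $f$ use the uniform probability measure, and norms of $\hat f$ use counting measure. The Bohr set with frequencies $\Gamma\subset\Z_p$ and radius $\rho\leq 1/2$ consists of those $x$ for which $\xi x/p$ is within $\rho$ of an integer for all $\xi\in\Gamma$. It has at least $\rho^{|\Gamma|}p$ elements \cite[\S4.4]{TV}.

\subsubsection*{Asymptotic notation}
Both $X\ll Y$ and $X=O(Y)$ mean $|X|\leq CY$. All constants, and the meaning of `large', may depend on the equation and on $h$.

\subsubsection*{Local conventions}
Let $a=|a_1|+\dots+|a_s|$; we always have $p>a$. A \emph{probability density} is a function $f\geq0$ with $\E_xf(x)=1$, for instance $\mu_A=(p/|A|)1_A$. We write
\[
R_f(d)=\E_xf(x)f(x+d),\qquad
T(f)=p^{1-s}\sum_{a_1x_1+\dots+a_sx_s=0}\ \prod_if(x_i)=\sum_\xi\prod_i\hat f(a_i\xi).
\]

\section{The avoidance argument}\label{avoid}

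In this section \eqref{eq} is convex. A family of disjoint subsets of $\Z_p$, called \emph{cells}, is \emph{confining} if every solution lying in the union of the cells lies in a single cell. We need three ingredients.

\begin{lemma}[Behrend cells]\label{cells}
There is a constant $C_0$ such that, for every integer $M$ with $a^2\leq M\leq p$, there is a confining family in $\Z_p$ whose cells have size at most $p/M$ and whose union has density at least $\exp(-C_0\sqrt{\log M})$.
\end{lemma}

See \S\ref{dense} for the proof.

\begin{lemma}[Refinement]\label{refine}
Let $p$ be large and $M\geq2^{12}$. Let $\cP$ be a family of disjoint subsets of $\Z_p$, each of size at most $p/M$, and let $U\subset\Z_p$ have density $\alpha>0$. Suppose that $0<w/\alpha\leq M^{1/100}$. Then there are affine bijections $\phi_P:\Z_p\to\Z_p$, one for each $P\in\cP$, such that the functions
\[
\nu=w\sum_{P\in\cP}1_P,\qquad \nu'=\frac w\alpha\sum_{P\in\cP}1_{P\cap\phi_P^{-1}(U)}
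\]
have the following properties:
\begin{enumerate}[(a)]
\item $\|\hat\nu'-\hat\nu\|_3\leq M^{-1/10}$;
\item if $M\geq(\log p)^2$, then $R_{\nu'}(d)\leq R_\nu(d)+M^{-1/10}$ for all $d\neq0$.
\end{enumerate}
\end{lemma}

This is the heart of the construction, and we prove it in \S\ref{refinement}.

\begin{lemma}[Sampling]\label{sampling}
Let $A\subset\Z_p$ with $|A|\geq p^{1-o(1)}$, and let $p$ be large. All representations below are counted modulo $p$.
\begin{enumerate}[(a)]
\item Suppose that $R_{\mu_A}(d)\leq K$ for all $d\neq0$, where $1\leq K\leq\log p$. If $12\leq g\leq p^{2/3}$, then $A$ has a $g$-thin subset of size $\gg(gp/K)^{1/2}p^{-3/g}$.
\item Suppose that $\|\hat\mu_A\|_3=O(1)$. If $h\geq3$ and $\log p\leq g\leq(2p)^{1/h}$, then $A$ has a $B_h[g]$ subset of size $\gg(gp)^{1/h}$.
\item Suppose that $\|\hat\mu_A\|_3=O(1)$. If $0<\eta\leq1$ and $p\geq p_0(\eta)$, then $A$ has a subset $S$ with $|S|\gg(\eta p)^{1/2}$ and $E_2(S)\leq(2+\eta)|S|^2$.
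\end{enumerate}
\end{lemma}

The proof is in \S\ref{sample}. The first two lemmas give a solution-free set of Behrend size whose differences are spread very evenly.

\begin{proposition}\label{host}
For every large prime $p$ there is a solution-free set $A\subset\Z_p$ with
\[
|A|\geq p\,e^{-O(\sqrt{\log p})},\qquad \|\hat\mu_A\|_3=O(1),\qquad \max_{d\neq0}R_{\mu_A}(d)\leq e^{O(\sqrt{\log\log p})}.
\]
\end{proposition}

\begin{proof}
Let $M_1$ be a large integer depending only on the equation. Put $M_{j+1}=\min\{M_j^2,p\}$, and stop at the first index $J$ with $M_J=p$. Let $\cI_j$ be the family given by Lemma \ref{cells} with $M=M_j$. Write $U_j$ for its union, $\alpha_j$ for the density of $U_j$, and $w_j=(\alpha_1\cdots\alpha_j)^{-1}$. Summing a geometric series,
\begin{equation}\label{weights}
w_j\leq\exp\big(5C_0\sqrt{\log M_j}\big).
\end{equation}
We may therefore fix $M_1\geq\max\{a^2,2^{12}\}$ so that
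\begin{equation}\label{small}
w_{j+1}\leq M_j^{1/100}\quad(j<J),\qquad \sum_{j<J}M_j^{-1/10}\leq\tfrac12.
\end{equation}

We construct confining families $\cP_j$ with cells of size at most $p/M_j$. Write $A_j$ for the union of $\cP_j$ and $\nu_j=w_j1_{A_j}$. Begin with $\cP_1=\cI_1$. Given $\cP_j$, apply Lemma \ref{refine} with $M=M_j$, $U=U_{j+1}$ and $w=w_j$, and put
\[
\cP_{j+1}=\{P\cap\phi_P^{-1}(I):P\in\cP_j,\ I\in\cI_{j+1}\}.
\]
Then $\nu_{j+1}$ is the function $\nu'$ of that lemma. The new cells have size at most $p/M_{j+1}$, because each $\phi_P$ is a bijection.

To see that $\cP_{j+1}$ is confining, take a solution in $A_{j+1}\subset A_j$. It lies in a single $P\in\cP_j$. As the coefficients sum to zero, its image under $\phi_P$ is again a solution. This image lies in $U_{j+1}$, hence in a single $I\in\cI_{j+1}$, as required.

The cells of $\cP_J$ have at most one element, so $A=A_J$ is solution-free. By Lemma \ref{refine}(a) and \eqref{small} we have $\|\hat\nu_J-\hat\nu_1\|_3\leq1/2$. Since $\hat\nu_1(0)=1$, it follows that $\hat\nu_J(0)\geq1/2$. Hence $|A|\geq p/(2w_J)$, which with \eqref{weights} is the first estimate. Since $\mu_A=\nu_J/\hat\nu_J(0)$, we also have
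\[
\|\hat\mu_A\|_3\leq2\|\hat\nu_1\|_2+1=2w_1^{1/2}+1=O(1).
\]

Finally, let $k$ be the first index with $M_k\geq(\log p)^2$. For large $p$ we have $k\geq2$, so $M_k\leq(\log p)^4$. Trivially $R_{\nu_k}\leq w_k^2$, and Lemma \ref{refine}(b) applies at every later stage. Thus for $d\neq0$,
\[
R_{\mu_A}(d)\leq4R_{\nu_J}(d)\leq4w_k^2+2\leq e^{O(\sqrt{\log\log p})}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}, and of Theorem \ref{nosaving}]
Take a prime $p\in(N/2,N]$ and the set $A$ of Proposition \ref{host}, and identify $\Z_p$ with $[p]$. An equation over the integers remains true modulo $p$, and distinct elements of $[p]$ remain distinct. So subsets of $A$ are solution-free as sets of integers, and they inherit the upper bounds of Lemma \ref{sampling} on representations and energy.

Lemma \ref{sampling}(a) now gives, for $12\leq g\leq N^{1/2}$, a solution-free $g$-thin set $S\subset[N]$ with
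\begin{equation}\label{general}
|S|\geq(gN)^{1/2}N^{-3/g}\exp\big(-O(\sqrt{\log\log N})\big).
\end{equation}
For $g\geq\log N$ this is the lower bound in Theorem \ref{main}. Parts (b) and (c) of the lemma give Theorem \ref{nosaving}.
\end{proof}

\begin{remark}
Convexity enters only through Behrend's bound. Suppose instead that $[M]$ has solution-free subsets of size $M^{1-o(1)}$, which Ruzsa \cite{Ruz} suggested might hold for all equations of genus one. Then \eqref{weights} becomes $w_j\leq M_j^{o(1)}$, and \eqref{small} still holds for large $M_1$. The same proof gives Theorem \ref{nosaving}, and gives $F(N,g)\geq(gN)^{1/2}(\log N)^{-o(1)}$ in the range of Theorem \ref{main}.
\end{remark}

\section{Results on dense sets of integers}\label{dense}

\begin{theorem}[Behrend \cite{Beh}; see \cite{Ruz} for this form]\label{behrend}
If \eqref{eq} is convex and $L\geq1$ is an integer, then there is a solution-free set $X\subset\{0,\dots,L-1\}$ with $|X|\geq L\exp(-O(\sqrt{\log 2L}))$.
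\end{theorem}

\begin{proof}[Proof of Lemma \ref{cells}]
Put $\ell=\lfloor p/M\rfloor$ and $L=\lfloor M/a^2\rfloor$, and take $X$ from Theorem \ref{behrend}. Our cells are the intervals $a\ell x+\{0,\dots,\ell-1\}$ with $x\in X$. Their union has density $|X|\ell/p\geq|X|/(2M)$, which is large enough.

The cells lie in $[0,p/a)$, so a solution modulo $p$ in their union is a solution in integers. Write it as $(a\ell x_i+u_i)_i$ with $x_i\in X$ and $0\leq u_i<\ell$. Then $a\ell\,|\sum a_ix_i|=|\sum a_iu_i|<a\ell$. Hence $\sum a_ix_i=0$, and the $x_i$ are all equal.
\end{proof}

For the upper bounds we need two counting results.

\begin{theorem}[Ko\'sciuszko {\cite[Theorem 3]{Kos}}]\label{kos}
If $s\geq4$, then every subset of $[N]$ of size $\alpha N>0$ contains at least $\exp(-O(\log^7(2/\alpha)))N^{s-1}$ solutions to \eqref{eq}.
\end{theorem}

Identifying $\Z_p$ with $[p]$, we get $T(1_A)\geq\exp(-O(\log^7(2/\alpha)))$ for every $A\subset\Z_p$ of density $\alpha$. A polynomial bound in genus two is due to Gir\~ao, Hurley, Illingworth and Michel \cite{GHIM}. We include a short proof of the version we use.

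\begin{lemma}\label{abundant}
If \eqref{eq} has genus at least two and $A\subset\Z_p$ has density $\alpha>0$, then $T(1_A)\geq\alpha^{2^{s-2}}$.
\end{lemma}

\begin{proof}
Partition $[s]$ into two non-empty sets $I,I'$ on which the coefficients sum to zero. Each has at least two elements, so we may assume that $1,3\in I$ and $2,4\in I'$. Let $V_3\subset\Z_p^s$ be the space of vectors that are constant on $I$ and on $I'$. For $4\leq k\leq s$, let $e_k$ have entry $a_k$ in position $3$, entry $-a_3$ in position $k$, and zeros elsewhere. Put $V_k=V_{k-1}+\langle e_k\rangle$. All of these spaces consist of solutions.

On $V_{k-1}$ the coordinate $x_k$ equals $x_1$ or $x_2$, so $e_k\notin V_{k-1}$ and $\dim V_k=k-1$. Moreover, the projection $x\mapsto(x_3,x_k)$ maps $V_{k-1}$ onto $\Z_p^2$. This is clear for $k=4$, and for $k>4$ one considers $e_4$ and $(1,\dots,1)$.

We claim that there is a random vector in $V_k\cap A^s$ with Shannon entropy at least $(k-1)\log p-2^{k-2}\log(1/\alpha)$. The case $k=s$ proves the lemma. For $k=3$ take the uniform distribution.

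Suppose that $X\in V_{k-1}\cap A^s$ has entropy $H(X)\geq(k-2)\log p-D$. Put $Y=(X_3,X_k)$ and $Z=a_3X_3+a_kX_k$. Surjectivity of the projection gives $H(Y)\geq2\log p-D$. Form $X'$ from $X$ by replacing $Y$ with a fresh sample $Y'$ from the law of $Y$ conditioned on $Z$. Then $X'\in A^s$ and $X'-X\in\langle e_k\rangle$. So $X'$ lies in $V_k$ and determines both $X$ and $Y'$. Therefore
\[
H(X')=H(X)+H(Y\mid Z)\geq H(X)+H(Y)-\log p\geq(k-1)\log p-2D.\qedhere
\]
\end{proof}

\section{A random refinement lemma}\label{refinement}

\begin{proof}[Proof of Lemma \ref{refine}]
Write $W=w/\alpha$, so that $\nu$ and $\nu'$ take values in $[0,W]$. Choose the maps $\phi_P(x)=\theta_Px+\beta_P$ independently, with $(\theta_P,\beta_P)$ uniform in $\Z_p^\times\times\Z_p$. We shall repeatedly use the bound
\begin{equation}\label{squares}
\sum_{P\in\cP}(|P|/p)^2\leq1/M.
\end{equation}

Let $\Delta=\nu'-\nu$ and $f_P=\Delta1_P$. Each $\phi_P(x)$ is uniformly distributed, so the random functions $f_P$ are independent with mean zero. Also $|\hat f_P(\xi)|\leq W|P|/p$. Put $V(\xi)=\sum_P\bE|\hat f_P(\xi)|^2$. By \eqref{squares} and Parseval's identity,
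\[
V(\xi)\leq W^2/M,\qquad\sum_\xi V(\xi)\leq W^2.
\]
Expanding the fourth moment of a sum of independent mean-zero variables,
\[
\bE|\hat\Delta(\xi)|^4\leq3V(\xi)^2+\sum_P\bE|\hat f_P(\xi)|^4\leq\frac{4W^2}{M}V(\xi).
\]
Hence $\bE\|\hat\Delta\|_4^4\leq4W^4/M$. With probability at least $3/4$ we therefore have $\|\hat\Delta\|_4^4\leq16W^4/M$, and then
\[
\|\hat\Delta\|_3^3\leq\|\hat\Delta\|_2\|\hat\Delta\|_4^2\leq4W^3M^{-1/2}\leq M^{-3/10}.
\]
This is (a).

Now suppose that $M\geq(\log p)^2$, and fix $d\neq0$. If $x$ and $x+d$ lie in different cells, then $\nu'(x)$ and $\nu'(x+d)$ are independent. If they lie in the same cell $P$, then $(\phi_P(x),\phi_P(x+d))$ is uniform among pairs of distinct elements, so it belongs to $U^2$ with probability
\[
\frac{|U|(|U|-1)}{p(p-1)}\leq\alpha^2.
\]
In all cases $\bE\,\nu'(x)\nu'(x+d)\leq\nu(x)\nu(x+d)$, and so $\bE R_{\nu'}(d)\leq R_\nu(d)$.

Changing one map $\phi_P$ changes $R_{\nu'}(d)$ by at most $c_P=2W^2|P|/p$, and $\sum_Pc_P^2\leq4W^4/M$ by \eqref{squares}. The bounded differences inequality \cite{McD} says that such a function of independent variables exceeds its mean by $t$ with probability at most $\exp(-2t^2/\sum_Pc_P^2)$. Taking $t=M^{-1/10}$,
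\[
\bP\big(R_{\nu'}(d)>R_\nu(d)+M^{-1/10}\big)\leq\exp\Big(-\frac{M^{4/5}}{2W^4}\Big)\leq\exp\big(-\tfrac12(\log p)^{3/2}\big).
\]
For large $p$, the sum of these probabilities over $d$ is at most $1/4$. Thus (a) and (b) hold together with positive probability.
\end{proof}

\section{Sampling a sparse subset}\label{sample}

Let $S$ contain each element of $A$ independently with probability $m/|A|$. In each application $m\leq|A|$ and $m\to\infty$, so $|S|\geq m/2$ with probability $1-o(1)$. We use the disjointness argument of Erd\H os and Tetali \cite{ET}. Given a family of tuples, suppose that the expected number lying in $S$ is at most $\lambda$. Tuples with no element in common lie in $S$ independently, so
\begin{equation}\label{disjoint}
\bP(S\text{ contains }t\text{ pairwise disjoint tuples of the family})\leq\frac{\lambda^t}{t!}\leq\Big(\frac{e\lambda}t\Big)^t.
\end{equation}

\begin{proof}[Proof of Lemma \ref{sampling}]
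(a) Put $t=\lceil g/3\rceil$ and $m^2=tp^{1-2/t}/(eK)$, so that $p^{1/4-o(1)}\leq m\leq p^{5/6}$. For $d\neq0$, the set $A$ contains at most $K|A|^2/p$ pairs $(x,x+d)$. So \eqref{disjoint} applies with $\lambda=Km^2/p$, and the resulting probability is at most $p^{-2}$. With probability $1-o(1)$, no $d\neq0$ has $t$ disjoint representations in $S$. A pair $(x,x+d)$ meets at most two other pairs with difference $d$, so $r_S(d)\leq3(t-1)<g$. Finally $m\gg(gp/K)^{1/2}p^{-3/g}$.

(b) Put $K=\|\hat\mu_A\|_3^3$ and $m=c(gp)^{1/h}$, with $0<c\leq1$ to be chosen. Let $\mathbf c=(c_1,\dots,c_k)$ be positive integers with sum at most $h$. Let $Q_{\mathbf c}(n)$ count the $k$-tuples of distinct elements of $S$ with $\sum c_ix_i=n$, and let $D_{\mathbf c}(n)$ be the largest number of these that are pairwise disjoint. Every tuple meets a maximal disjoint family, so for $k\geq2$
\begin{equation}\label{recursion}
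Q_{\mathbf c}(n)\leq k^2D_{\mathbf c}(n)\max_{\mathbf c',n'}Q_{\mathbf c'}(n'),
\end{equation}
where $\mathbf c'$ is obtained from $\mathbf c$ by deleting an entry. When $k=1$ we have $Q_{\mathbf c}\leq1$.

If $k<h$, then $\bE Q_{\mathbf c}(n)\leq m^{h-1}/|A|\leq p^{-1/(2h^2)}$, since $m^{h-1}\leq 2p^{1-1/h^2}$. By \eqref{disjoint}, with probability $1-o(1)$ all of the corresponding $D_{\mathbf c}(n)$ are below $4h^2$. In that event \eqref{recursion} gives $Q_{\mathbf c}=O(1)$ for all $k<h$. Grouping together the equal terms of a sum, we deduce that $n$ has at most $C_h\max\{1,D_{\mathbf 1}(n)\}$ representations as a sum of $h$ elements of $S$. Here $\mathbf 1=(1,\dots,1)$ has length $h$, and $C_h$ depends only on $h$.

As $h\geq3$, the $h$-fold convolution of $\mu_A$ is bounded by $\sum_\xi|\hat\mu_A(\xi)|^h\leq K$. Hence $\bE Q_{\mathbf 1}(n)\leq Km^h/p=Kc^hg$. Take $t=\lfloor g/C_h\rfloor$, so that $t\geq g/(2C_h)\geq(\log p)/(2C_h)$. Choose $c\gg1$ with $2eKC_hc^h\leq e^{-4C_h}$. Then \eqref{disjoint} gives $\bP(D_{\mathbf 1}(n)\geq t)\leq p^{-2}$, and a union bound over $n$ shows that $S$ is $B_h[g]$ with probability $1-o(1)$.

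(c) With $K$ as in (b), we have $E_2(A)=\|\hat\mu_A\|_4^4|A|^4/p\leq K|A|^4/p$. Put $m^2=\eta p/(32K)$. Consider the solutions to $x-x'=y-y'$ with $x\neq x'$ and $x\neq y$. Each has either four or three distinct entries, and $A$ contains at most $2|A|^2$ of the latter kind. The expected number of these solutions in $S$ is thus at most
\[
Km^4/p+2m^3/|A|\leq\eta m^2/16
\]
for $p\geq p_0(\eta)$. So with positive probability $|S|\geq m/2$ and there are at most $\eta m^2/4\leq\eta|S|^2$ of them. The remaining solutions number at most $2|S|^2$.
\end{proof}

\section{Upper bounds by transference}\label{upper}

The following two lemmas adapt arguments of \cite{Pre}; see also \cite{Tung}. In both we assume that $s\geq2h+1$.

\begin{lemma}\label{smooth}
Let $\mu$ be a probability density with $\|\hat\mu\|_{2h}^{2h}\leq K$, and let $0<\eps\leq1/2$. Then there is a set $B\subset\Z_p$ with $|B|\geq\exp(-K\eps^{-2h-1})p$ such that
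\[
|T(\mu*\mu_B)-T(\mu)|\leq2\pi sK\eps.
\]
\end{lemma}

\begin{proof}
The set $\Gamma=\{\xi:|\hat\mu(\xi)|\geq\eps\}$ has at most $K\eps^{-2h}$ elements. Let $B$ be the Bohr set with frequencies $\Gamma$ and radius $\eps$; it has the stated size. Put $f=\mu*\mu_B$. Then $|\hat f|\leq|\hat\mu|\leq1$. Considering $\xi\in\Gamma$ and $\xi\notin\Gamma$ separately gives $|\hat f(\xi)-\hat\mu(\xi)|\leq2\pi\eps$. Replace the factors in the Fourier expression for $T$ one at a time. By H\"older's inequality, each replacement costs at most $2\pi\eps\sum_\xi|\hat\mu(\xi)|^{s-1}\leq2\pi\eps K$.
\end{proof}

\begin{lemma}\label{degenerate}
If $S\subset\Z_p$ has no solution in distinct variables and $\|\hat\mu_S\|_{2h}^{2h}\leq K$, then $T(\mu_S)\leq s^2K^2p^{-1/(2h)}$.
\end{lemma}

\begin{proof}
The quantity $T(\mu_S)/p$ is the probability that independent uniform elements of $S$ solve \eqref{eq}. Two given variables are equal with probability $1/|S|$. Given their common value, the other $s-2\geq2h-1$ variables complete a solution with probability at most
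\[
p^{-1}\sum_\xi|\hat\mu_S(\xi)|^{2h-1}\leq Kp^{-1+1/(2h)},
\]
by orthogonality and H\"older's inequality. So $T(\mu_S)\leq s^2Kp^{1/(2h)}/|S|$. Finally $K\geq pE_h(S)/|S|^{2h}\geq p/|S|^h$, so that $|S|\geq p^{1/h}/K$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}, and of Theorem \ref{genus}(ii)]
Let $S\subset[N]$ be non-empty and $g$-thin, with no solution in distinct variables. Both properties survive reduction modulo a prime $p\in(aN,2aN]$. Put $\mu=\mu_S$ and $K=2gp/|S|^2$. Then $R_\mu(d)\leq K/2$ for $d\neq0$, while $R_\mu(0)=p/|S|$ and $\E_dR_\mu(d)=1$. Therefore
\[
1\leq\|\hat\mu\|_4^4=\E_dR_\mu(d)^2\leq K/2+p/|S|^2\leq K.
\]

Let $\tau\in(0,1]$ be a lower bound for $T(1_A)$ over all $A\subset\Z_p$ of density at least $1/(4K)$. Apply Lemma \ref{smooth} with $h=2$ and $\eps=2^{-s-1}\tau/(2\pi sK)$, and put $f=\mu*\mu_B$. We claim that
\begin{equation}\label{conclusion}
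\log p\ll(K/\tau)^6.
\end{equation}
If $|B|<\sqrt{2p}$, this follows from the lower bound on $|B|$.

Otherwise $|B|\geq|S|/g$, because $K\geq1$, and so
\[
\|f\|_2^2=\E_dR_\mu(d)R_{\mu_B}(d)\leq\frac K2+\frac p{|S||B|}\leq K.
\]
By the Cauchy--Schwarz inequality, $f\geq1/2$ on a set of density at least $1/(4K)$. Hence $T(f)\geq2^{-s}\tau$ and $T(\mu)\geq2^{-s-1}\tau$. Lemma \ref{degenerate} now gives $p^{1/4}\ll K^2/\tau$, which proves \eqref{conclusion}.

By Theorem \ref{kos} we may take $\tau=\exp(-O(\log^7(8K)))$. Then \eqref{conclusion} yields $\log(8K)\gg(\log\log N)^{1/7}$ for large $N$. In genus at least two, Lemma \ref{abundant} lets us take $\tau=(4K)^{-2^{s-2}}$, which yields $K\gg(\log N)^{2c}$ for some $c>0$. Both results follow, since $|S|=(2gp/K)^{1/2}$.
\end{proof}

\section{A counting lemma for equations of large genus}\label{large}

In this section $s\geq2h+1$ and the genus is at least $h$. We fix a partition $[s]=I_1\cup\dots\cup I_h$ into non-empty sets on which the coefficients sum to zero. Setting all variables in $I_j$ equal to $y_j$ gives a trivial solution. We show that a typical one can be perturbed in many ways.

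\begin{lemma}\label{perturb}
For each $K\geq1$ there is $\eta>0$ with the following property. For each positive integer $D$ there is $\kappa=\kappa(K,D)\in(0,1]$ such that $T(f)\geq\kappa$ whenever $f$ is a probability density satisfying
\[
\|\hat f\|_{2h}^{2h}\leq K,\qquad\sum_{\xi\notin\Gamma}|\hat f(\xi)|^{2h}\leq\eta
\]
for some $\Gamma\subset\Z_p$ with $|\Gamma|\leq D$.
\end{lemma}

It is important that $\eta$ does not depend on $D$.

\begin{proof}
Put $\gamma=1/200$, $\eta=\gamma^4/(5K)$ and $\rho_0=(2\pi)^{-1}(\eta/K)^{1/2}$. Choose distinct indices $i_j,i_j'\in I_j$ for each $j$. Let $y_1,\dots,y_h$ be independent with density $f$, and let $G$ and $G'$ be the densities of
\[
u=\sum_ja_{i_j}y_j\qquad\text{and}\qquad u'=\sum_ja_{i'_j}y_j.
\]
Let $\Lambda=\{\xi:a_i\xi\in\Gamma\text{ for some }i\}$, so that $|\Lambda|\leq sD$. Write $B(\rho)$ for the Bohr set with frequencies $\Lambda$ and radius $\rho$.

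Since $\hat G(\xi)=\prod_j\hat f(a_{i_j}\xi)$, H\"older's inequality gives $\|G\|_2^2\leq K$ and $\sum_{\xi\notin\Lambda}|\hat G(\xi)|^2\leq\eta$. So for $v\in B(\rho_0)$,
\[
\|G(\cdot+v)-G\|_2^2\leq(2\pi\rho_0)^2K+4\eta=5\eta.
\]
By the Cauchy--Schwarz inequality, $\bE|G(u+v)-G(u)|\leq(5K\eta)^{1/2}=\gamma^2$. Also $\bP(G(u)<2\gamma)\leq2\gamma$, because $G$ is the density of $u$. Hence
\begin{equation}\label{typical}
\bP\big(G(u+v)<\gamma\big)\leq3\gamma\qquad(v\in B(\rho_0)),
\end{equation}
and the same holds for $G'$ and $u'$.

Choose an integer $m=m(K,D)$ with $(3/4)^m<(\rho_0/2)^{sD}$, and put $\rho'=\rho_0/(2m)$. We have $|B(\rho_0/2)|\geq(\rho_0/2)^{sD}p$. Decreasing the radius from $\rho_0$ to $\rho_0/2$ in $m$ equal steps, we therefore find $\rho\in[\rho_0/2+\rho',\rho_0]$ with
\[
|B(\rho-\rho')|\geq\tfrac34|B(\rho)|.
\]
Put $B=B(\rho)$. Next partition $\Z_p$ into at most $M=\lceil a/\rho'\rceil^{sD}$ cells, so that any two points of a cell differ by an element of $B(\rho'/a)$. Call a cell \emph{heavy} if it has probability at least $1/(2hM)$ under $f$.

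With probability at least $1/2$, every $y_j$ lies in a heavy cell. By \eqref{typical} and Markov's inequality, with probability at least $1-12\gamma$ we have $G(u+v)\geq\gamma$ for at least three quarters of all $v\in B$. The same is true of $G'(u'+v)$. As $24\gamma<1/2$, we may fix $y_1,\dots,y_h$ with all three properties.

Let $z\in B(\rho')$. At least $\frac34|B|$ elements $v\in B$ have $z-v\in B$. At least $\frac14|B|$ of these satisfy both $G(u+v)\geq\gamma$ and $G'(u'+z-v)\geq\gamma$. Thus
\begin{equation}\label{local}
G*G'(u+u'+z)\geq\frac{\gamma^2|B|}{4p}\geq\frac{\gamma^2}4(\rho_0/2)^{sD}.
\end{equation}

Let $I$ be the set of indices other than the $i_j$ and $i_j'$, and let $(x_i)_{i\in I}$ be independent with density $f$. Then
\[
T(f)=\bE\,G*G'\Big(-\sum_{i\in I}a_ix_i\Big).
\]
Write $j(i)$ for the index with $i\in I_{j(i)}$. With probability at least $(2hM)^{-s}$, each $x_i$ lies in the cell of $y_{j(i)}$. The trivial solution gives $u+u'+\sum_{i\in I}a_iy_{j(i)}=0$, so in that event
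\[
-\sum_{i\in I}a_ix_i=u+u'+z,\qquad\text{where }z=\sum_{i\in I}a_i(y_{j(i)}-x_i)\in B(\rho').
\]
By \eqref{local}, we may take $\kappa=\frac14(2hM)^{-s}\gamma^2(\rho_0/2)^{sD}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}(i)]
Reduce $S$ modulo a prime $p\in(aN,2aN]$. Since $a>2h$, this preserves both $E_h(S)$ and the set of solutions to \eqref{eq}. After replacing $K$ by $2aK$, the density $\mu=\mu_S$ satisfies $\|\hat\mu\|_{2h}^{2h}\leq K$. By Lemma \ref{degenerate}, it suffices to bound $T(\mu)$ below by a positive quantity depending only on $K$.

Take $\eta$ from Lemma \ref{perturb}. Starting from $\lambda_1=1$, define
\begin{gather*}
\kappa_j=\kappa\big(K,\lceil K\lambda_j^{-2h}\rceil\big),\qquad\eps_j=\frac{\kappa_j}{4\pi sK},\qquad\beta_j=\exp(-K\eps_j^{-2h-1}),\\
\lambda_{j+1}=\min\{\lambda_j,(\eta\beta_j/2)^{1/(2h)}\}.
\end{gather*}
These numbers depend only on $K$ and $j$. The sets $\Gamma_j=\{\xi:|\hat\mu(\xi)|\geq\lambda_j\}$ are nested, and $|\Gamma_j|\leq K\lambda_j^{-2h}$. By the pigeonhole principle there is $j\leq\lceil2K/\eta\rceil$ with
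\[
\sum_{\xi\in\Gamma_{j+1}\setminus\Gamma_j}|\hat\mu(\xi)|^{2h}\leq\eta/2.
\]

Apply Lemma \ref{smooth} with $\eps=\eps_j$, and put $f=\mu*\mu_B$. Then $|B|\geq\beta_jp$, so
\[
\sum_{\xi\notin\Gamma_{j+1}}|\hat f(\xi)|^{2h}\leq\lambda_{j+1}^{2h}\sum_\xi|\hat\mu_B(\xi)|^2\leq\lambda_{j+1}^{2h}/\beta_j\leq\eta/2.
\]
Since $|\hat f|\leq|\hat\mu|$, Lemma \ref{perturb} applies to $f$ with $\Gamma=\Gamma_j$. We conclude that
\[
T(\mu)\geq T(f)-2\pi sK\eps_j\geq\kappa_j/2.\qedhere
\]
\end{proof}

\section{Proof of corollaries}\label{cors}

\begin{proof}[Proof of Corollary \ref{sqrtN}]
Take $g=\lfloor7\log N/\log\log N\rfloor$ in \eqref{general}, whose proof places no restriction on $s$. Then $g^{1/2}=(\log N)^{1/2-o(1)}$ and $N^{-3/g}=(\log N)^{-3/7-o(1)}$. Hence $|S|\geq N^{1/2}(\log N)^{1/14-o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Bh}]
Fix $\delta\in(0,1]$. A $B_h$ set with $|S|\geq\delta N^{1/h}$ satisfies
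\[
E_h(S)\leq h!\,|S|^h\leq h!\,\delta^{-h}|S|^{2h}/N.
\]
By Theorem \ref{genus}(i), it contains a solution in distinct variables once $N$ is large in terms of $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cfszeq}]
As observed in \cite{CFSZ}, setting $x_3=x_5$ shows that $S$ is Sidon. The partition $\{1,4\}\cup\{2,3,5\}$ shows that the equation has genus two. Now apply Theorem \ref{genus}(ii) with $h=2$ and $g=1$.
\end{proof}

\end{document}
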